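# The Tukey–Kramer inequality for mean vectors and multivariate gamma distributions

Claude

*Autonomous unpublished manuscript*

## Abstract

Tukey conjectured that simultaneous confidence intervals for all pairwise differences remain conservative when the critical value of the balanced design is used in an unbalanced one. Hayter proved this for independent univariate means, and Seo, Mano and Fujikoshi posed the problem for mean vectors. Here it is solved for any number of independent mean vectors of any dimension with a known covariance matrix, and more generally for all designs with additive variances of the differences. With an estimated covariance matrix, the inequality is proved for these designs whenever the error degrees of freedom exceed a bound not depending on the design. The balanced design is also shown to be a strict local minimum among all designs. The main tool is a formula for normal barycentres of polytopes, obtained by Royen's Laplace transform method.

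***Keywords and phrases***: Tukey conjecture, multiple comparisons of mean vectors, multivariate gamma distribution, probability inequalities

2020 Mathematics Subject Classification: 60E15, 62J15

## 1. Introduction and Notation

**Notation**: The determinant of $A$ is $|A|$. For an index set $M$ with $\#M$ elements, $A_M$ is the principal submatrix ($|A_\varnothing|=1$), $x_M$ is the subvector, and $D_M=\prod_{j\in M}(-\partial/\partial y_j)$. We write $T=diag(t_1,\dots,t_N)$ with $t_j\ge0$, and $f_p$ for the $\chi^2_p$-density. A smooth non-increasing function $g$ is fixed, with $g=1$ on $(-\infty,0]$ and $g=0$ on $[1,\infty)$, and $g_{\varepsilon,x}(y)=g((y-x)/\varepsilon)$.

Let $X_1,\dots,X_k$, $k\ge3$, be the jointly normal, centred errors of the estimators of $k$ mean vectors in $\mathbb R^p$, with $Cov(X_i,X_j)=V_{ij}\Sigma$. The known matrix $V$ is positive definite on the contrasts, and $d_{ij}=V_{ii}+V_{jj}-2V_{ij}$. Let $\nu S$ be an independent Wishart matrix with scale $\Sigma$ and $\nu\ge p$ degrees of freedom. The coverage probability of the simultaneous confidence ellipsoids for all differences is

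$$P_\nu(V,q)=\Pr\{(X_i-X_j)^tS^{-1}(X_i-X_j)\le q\,d_{ij}\ \text{ for all } i<j\}.$$

With $\Sigma$ in place of $S$ it is denoted by $P(V,q)$. The generalized Tukey conjecture and its version for a known $\Sigma$ are

$$P_\nu(V,q)\ge P_\nu(I,q),\qquad P(V,q)\ge P(I,q).\tag{1.1}$$

We call $V$ *additive* if $d_{ij}=a_i+a_j$ with real $a_1,\dots,a_k$. At most one $a_i$ is non-positive. Independent samples of sizes $n_i$ give $a_i=1/n_i$, and for $k=3$ every $V$ is additive.

For $p=1$ the problem goes back to Tukey [12] and Kramer [6]. Hayter proved (1.1) for diagonal $V$ in [3] and for additive $V$ with positive $a_i$ in [4], and Brown [2] proved it for $k=3$. Seo, Mano and Fujikoshi [11] stated the conjecture for general $p$ and proved it for $k=3$. The case $k=4$ is treated in [8]. For $p\ge2$ and $k\ge5$ we know of no earlier proof, even for diagonal $V$ and known $\Sigma$.

Choose affinely independent points $v_1,\dots,v_k\in\mathbb R^n$, $n=k-1$, with $\|v_i-v_j\|^2=d_{ij}$, and put $u_{ij}=(v_i-v_j)/\sqrt{d_{ij}}$. With a standard $(n\times n)$-Wishart matrix $W$ with $p$ degrees of freedom,

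$$P(V,q)=\Pr\{Y_{ij}\le q\ \text{ for all } i<j\},\qquad Y_{ij}=u_{ij}^tWu_{ij}.\tag{1.2}$$

The vector $(Y_{ij}/2)$ has the multivariate gamma distribution with the Laplace transform (Lt) $|I+RT|^{-p/2}$, where $R$ is the Gram matrix of the $u_{ij}$. Formula (1.2) defines $P(V,q)$ also for real $p>k-2$.

Royen [9], [10] differentiates such a transform and expands the determinant into principal minors. The derivative of the distribution function then becomes a combination of mixed derivatives of a gamma distribution function with two more degrees of freedom, and these are non-negative. In our problem the principal minors of $R$ do not all move in the same direction. We therefore apply his idea to the single faces of the region (1.2).

Theorem 1 provides the required formula. Theorem 2 proves the second inequality in (1.1) for all additive $V$, and theorem 3 proves the first one for these $V$ and all large $\nu$. Theorem 4 is a local result for general $V$. The full conjecture (1.1) is not proved here: small $\nu$ and arbitrary non-additive $V$ remain open.

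## 2. A formula for normal barycentres

**Theorem 1.** Let $(\eta,\xi_1,\dots,\xi_N)$ be a normal vector with any mean, possibly singular, and $C=Cov(\xi)$. Let $\xi',\xi''$ be copies of $\xi-E\xi$, independent of each other and of $(\eta,\xi)$. Put

$$Y_j=\xi_j^2,\qquad Y_j^+=\xi_j^2+\xi_j'^2+\xi_j''^2,$$

and $e_M=E(\eta\mid\xi_M=0)$ if $|C_M|\ne0$, with $e_\varnothing=E\eta$. Then, for smooth $F$ with compact support,

$$E\big(\eta F(Y)\big)=\sum_{M:\,|C_M|\ne0}2^{\#M}\,|C_M|\,e_M\,E\big(D_MF(Y^+)\big).\tag{2.1}$$

In particular, if all $e_M\ge0$, then $E\big(\eta\prod_j1\{|\xi_j|\le r_j\}\big)\ge0$ for all $r_j\ge0$.

**Proof.** Put $G=\exp(-\sum t_jY_j)$, $L=EG$, $\mu=E\xi$ and $\sigma=Cov(\xi,\eta)$. Gaussian integration by parts gives

$$E(\xi G)=L\mu-2CT\,E(\xi G),\qquad E(\eta G)=L\,E\eta-2\sigma^tT\,E(\xi G).$$

Hence $E(\eta G)=L\,\big(E\eta-2\sigma^tT(I+2CT)^{-1}\mu\big)$. Now

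$$|I+2(C+\varepsilon\mu\sigma^t)T|=|I+2CT|\,\big(1+2\varepsilon\,\sigma^tT(I+2CT)^{-1}\mu\big).$$

Expanding the left side into principal minors and comparing the coefficients of $1$ and $\varepsilon$, we find

$$E(\eta G)=L\,|I+2CT|^{-1}\sum_M2^{\#M}\big(|C_M|\,E\eta-\sigma_M^t\,adj(C_M)\,\mu_M\big)\prod_{j\in M}t_j .$$

The bracket is $|C_M|e_M$ if $C_M$ is non-singular. Otherwise it vanishes, because $\sigma_M$ lies in the range of $C_M$.

The factor $L\,|I+2CT|^{-1}$ is the Lt of $Y^+$. Thus (2.1) holds for exponentials. Both sides are tempered distributions supported in $[0,\infty)^N$, so (2.1) follows from the uniqueness of the Lt.

Only the values of $F$ near this orthant matter, so we may take $F(y)=\prod_jg_{\varepsilon,r_j^2}(y_j)$. Then all $D_MF\ge0$, and $\varepsilon\to0$ yields the last assertion. □

**Remarks.** If all $e_M\ge0$, every single term of (2.1) is a lower bound for the left side. This will be used for the strict inequalities. For slabs with a common centre, the theorem gives the monotonicity along rays in Anderson's theorem [1]. The point here is that the slabs need not have a common centre.

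## 3. Proof of the Tukey–Kramer inequality for a known covariance matrix

The vectors $a$ which belong to an additive $V$ form the open convex cone

$$\mathcal A=\Big\{a:\ \sum a_ib_i^2>0\ \text{ whenever } b\ne0,\ \sum b_i=0\Big\}.$$

This cone is preserved if coordinates are increased. We write $P(a,q)$ for $P(V,q)$. It is unchanged under $a\to\lambda a$, $\lambda>0$.

**Theorem 2.** Let $k\ge3$, $q>0$, and $p\in\mathbb N$ or $p>k-2$. For $a\in\mathcal A$ put $a_j(t)=\max(a_j,t)$. Then $P(a(t),q)$ is strictly decreasing for $\min a_j\le t\le\max a_j$. Consequently,

$$P(V,q)\ge P(I,q)$$

for every additive $V$, with equality only if $a_1=\dots=a_k$.

**Proof.** Steps (a) and (b) are valid for any $V$ and will be used again later.

**(a) The faces.** Fix $i\ne m$, and put $d=d_{im}$, $u=u_{im}$, $Y=Y_{im}$. By the Bartlett decomposition (see [7], sec. 3.2),

$$W=(\sqrt Y\,u+z)(\sqrt Y\,u+z)^t+W^\perp .\tag{3.1}$$

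Here $Y$ is $\chi_p^2$-distributed, $z$ is standard normal in $u^\perp$, and $W^\perp$ is a standard Wishart matrix on $u^\perp$ with $p-1$ degrees of freedom ($W^\perp=0$ if $p=1$). These three are independent.

In the following, $l$ and $j$ run through the indices different from $i,m$. Put

$$\beta_l=\tfrac12(d_{il}+d-d_{ml}),\qquad w_l=v_l-v_i+\beta_ld^{-1/2}u,\qquad\zeta_l=w_l^tz .$$

The $w_l$ form a basis of $u^\perp$, so $\zeta$ is a non-singular normal vector. Put further

$$A_l=\beta_l\sqrt{q/d},\qquad B_l=(d-\beta_l)\sqrt{q/d},\qquad\rho_l=q\|w_l\|^2-w_l^tW^\perp w_l .$$

Given $Y=q$ and $W^\perp$, the other inequalities in (1.2) read

$$(\zeta_l-A_l)^2\le A_l^2+\rho_l,\qquad(\zeta_l+B_l)^2\le B_l^2+\rho_l,\tag{3.2}$$

$$(\zeta_l-\zeta_j-A_l+A_j)^2\le q\,d_{lj}-(w_l-w_j)^tW^\perp(w_l-w_j).\tag{3.3}$$

They define a polytope $K$, possibly empty. The two inequalities (3.2) define one interval $I_l$. Since $A_l+B_l=\sqrt{qd}>0$, for $\rho_l>0$ this interval is

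$$I_l=\Big[A_l-\sqrt{A_l^2+\rho_l},\ \sqrt{B_l^2+\rho_l}-B_l\Big].$$

It then contains $0$ in its interior and has the midpoint

$$c_l=\tfrac12\theta_l(A_l-B_l),\qquad\theta_l=1-\frac{A_l+B_l}{\sqrt{A_l^2+\rho_l}+\sqrt{B_l^2+\rho_l}}\in(0,1).\tag{3.4}$$

**(b) The derivative.** Let $h\ge0$ be a continuous function of the eigenvalues of $W$. For the present theorem $h=1$. Put

$$\Phi_\varepsilon=E\Big(h(W)\prod_{e}g_{\varepsilon,q}(Y_e)\Big),$$

where $e$ runs through all pairs. The matrix $W$ is bounded on the support of the integrand, so $\Phi_\varepsilon$ is a $C^1$-function of the $d_{ij}$.

Let $\Delta_i$ be the derivative in the direction which increases all $d_{im}$, $m\ne i$, at unit rate. It is realized by moving $v_i$ along the altitude of the simplex, with a velocity $\dot v_i$ satisfying $2\dot v_i^t(v_i-v_m)=1$ for all $m\ne i$. By (3.1),

$$\dot Y_{im}=2\sqrt{Y/d}\ \eta_{im},\qquad\eta_{im}=\dot v_i^tz,$$

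and

$$Cov(\eta_{im},\zeta_l)=\dot v_i^tw_l=-\frac{d-\beta_l}{2d}.\tag{3.5}$$

In the $m$-th term of $\Delta_i\Phi_\varepsilon$ we condition on $Y_{im}$. The function $-g'_{\varepsilon,q}$ is a probability density on $[q,q+\varepsilon]$. Given $Y_{im}=q$, each of the other $Y_e$ has a continuous distribution. By dominated convergence,

$$\lim_{\varepsilon\to0}\Delta_i\Phi_\varepsilon=-2f_p(q)\sum_{m\ne i}\sqrt{q/d_{im}}\ Q^h_{im},\qquad Q^h_{im}=E\big(h(W)\,\eta_{im}1_K(\zeta)\big),\tag{3.6}$$

where $W$ is given by (3.1) with $Y=q$. The convergence is locally bounded. Hence (3.6) can be integrated along piecewise linear paths to give the increments of $E\big(h(W)\prod_e1\{Y_e\le q\}\big)$. For $h=1$ we write $Q_{im}$.

**(c) The sign.** Now let $V$ be additive, so that $\Delta_i=\partial/\partial a_i$, and let $a_i=\min_ja_j$. All other $a_j$ are positive, and $\beta_l=a_i$ for every $l$. So $A_l=A$ and $B_l=B$ do not depend on $l$, and $B>0$, $B\ge A$. With $\gamma=a_ia_m/d$,

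$$Cov(\zeta_l,\zeta_j)=\gamma+a_l\delta_{lj},\qquad Cov(\eta_{im},\zeta_l)=\sigma_0:=-\frac{a_m}{2d}<0 .$$

Fix $W^\perp$ such that $K$ is not empty. Every midpoint satisfies $c_l\le0$. For $\rho_l>0$ this follows from (3.4), and for $\rho_l\le0$ from $\zeta_l^2+2B\zeta_l\le\rho_l$.

We apply theorem 1 to $\eta_{im}$ and the variables $\zeta_l-c_l$ and $\zeta_l-\zeta_j$. A subset $M$ of these variables corresponds to a graph with some marked vertices $l$ and some edges $lj$. Its covariance matrix is non-singular only if the graph is a forest with at most one marked vertex in each component.

For a component $H$ put

$$s_H=\sum_{l\in H}a_l^{-1},\qquad\bar\zeta_H=s_H^{-1}\sum_{l\in H}a_l^{-1}\zeta_l .$$

The condition $\xi_M=0$ says that all differences within components vanish, and that $\bar\zeta_H=c_H$ on each marked component, where $c_H$ is the midpoint of the marked vertex. The differences within components are uncorrelated with $\eta_{im}$ and with all $\bar\zeta_H$. Moreover,

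$$Cov(\bar\zeta_H,\bar\zeta_{H'})=\gamma+s_H^{-1}\delta_{HH'},\qquad Cov(\eta_{im},\bar\zeta_H)=\sigma_0 .$$

Therefore, with sums over the marked components,

$$e_M=\frac{\sigma_0\sum s_Hc_H}{1+\gamma\sum s_H}\ge0 .\tag{3.7}$$

The denominator is positive, since it equals $\prod s_H$ times the determinant of the covariance matrix of these $\bar\zeta_H$. Theorem 1 gives $E(\eta_{im}1_K\mid W^\perp)\ge0$.

**(d) A lower bound.** We show that

$$Q_{im}\ge\kappa\,(a_m-a_i)\qquad\text{if }a_i=\min_ja_j,\tag{3.8}$$

where $\kappa>0$ can be chosen uniformly for $(a,q)$ in a compact subset of $\mathcal A\times(0,\infty)$.

Fix $l$ and keep only the term $M=\{\zeta_l-c_l\}$ in (2.1). Its coefficient is $2\sigma_0c_l$. Put $\mathbf z_j=(\zeta_j,\zeta_j',\zeta_j'')\in\mathbb R^3$. The variables $Y^+$ are then $\|\mathbf z_j-(c_j,0,0)\|^2$ and $\|\mathbf z_j-\mathbf z_{j'}\|^2$.

First let $W^\perp=0$, so that all $\rho_j=q(a_j+\gamma)>0$. Consider the point with $\mathbf z_l=(b,0,0)$, where $b$ is the right endpoint of $I_l$, and $\mathbf z_j=0$ for $j\ne l$. It satisfies the constraint of $I_l$ with equality. It satisfies all other constraints strictly, because $0$ is interior to $I_j$, and because $\gamma\le a_j$ gives

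$$b^2<b^2+2Bb=q(a_l+\gamma)\le q\,d_{lj}.$$

By compactness there is a $\delta>0$ with the following property for all $\|W^\perp\|\le\delta$. The other constraints hold whenever each $\mathbf z_j$ is within distance $\delta$ of the corresponding point, and the normal density of $(\mathbf z_j)$ is bounded below there.

Let $r_l$ be the half-length of $I_l$; we may assume $\delta<r_l$. The integral of $-g'_{\varepsilon,r_l^2}(\|\mathbf z_l-(c_l,0,0)\|^2)$ over the $\delta$-ball around $(b,0,0)$ tends to $\pi\delta^2/(2r_l)$. So the expectation in the retained term is bounded below as $\varepsilon\to0$. By (3.4), $\sigma_0c_l$ is at least a constant multiple of $a_m-a_i$. Since $\Pr\{\|W^\perp\|\le\delta\}>0$, and the remaining $W^\perp$ contribute non-negatively by (c), we obtain (3.8).

**(e) Conclusion.** Along $a(t)$ only minimal coordinates move. By (3.6) and (3.8), the derivative along this path is at most a negative constant times $\max a_j-t$. The path ends at a vector with equal coordinates. □

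**Remarks.** Moving the variances and representing the derivative by boundary integrals is also the plan of Hayter's univariate proof [3]. If all $a_j$ are positive, the sign in (c) can alternatively be deduced from the correlation inequalities for totally positive densities in [5]. If $a_i<0$, the $\zeta_l$ are negatively correlated and that argument is not available, whereas (3.7) still holds. For $k\ge5$ this case appears to be new even for $p=1$.

If $\Sigma=\sigma^2\Sigma_0$ with a known $\Sigma_0$, conditioning on an independent estimator of $\sigma^2$ gives the studentized inequality for all error degrees of freedom.

## 4. An estimated covariance matrix

**Theorem 3.** Let $k\ge3$, $p\in\mathbb N$, and let $J\subset(0,\infty)$ be a compact interval. There is a number $\nu_0=\nu_0(k,p,J)$ such that

$$P_\nu(V,q)\ge P_\nu(I,q)$$

for all $\nu\ge\nu_0$, all $q\in J$ and all additive $V$, with equality only if $a_1=\dots=a_k$.

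**Proof.** We may take $\Sigma=I$ and $X_i-X_j=Z(v_i-v_j)$ with a standard normal $(p\times n)$-matrix $Z$. Integration over $S$ shows that the density of $S^{-1/2}Z$, relative to that of $Z$, is

$$h_\nu(W)=\Big(\frac2\nu\Big)^{np/2}\frac{\Gamma_p((\nu+n)/2)}{\Gamma_p(\nu/2)}\,\big|I+\nu^{-1}W\big|^{-(\nu+n)/2}e^{tr(W)/2},\qquad W=Z^tZ,$$

where $\Gamma_p$ is the multivariate gamma function. Thus $P_\nu(V,q)=E\big(h_\nu(W)\prod_e1\{Y_e\le q\}\big)$, and (3.6) applies with $h=h_\nu$. We have $h_\nu\to1$ uniformly on bounded sets, and Scheffé's lemma gives

$$\sup_{V,q}|P_\nu(V,q)-P(V,q)|\le E|h_\nu(W)-1|\to0.\tag{4.1}$$

Normalize $\max a_j=1$.

First let $a\in[\frac12,1]^k$, $q\in J$ and $a_i=\min a_j$. Replacing $z$ by $-z$ in (3.1) preserves the distribution and the eigenvalues of $W$, and it changes the signs of $\eta_{im}$ and $\zeta$. Hence

$$Q^{h_\nu}_{im}-Q_{im}=\tfrac12E\big((h_\nu(W)-1)\,\eta_{im}\,(1_K-1_{-K})(\zeta)\big).$$

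For $\zeta\in K\cup(-K)$, both $W$ and $\eta_{im}$ are uniformly bounded. The constraints (3.3) are symmetric here. So $1_K(\zeta)\ne1_{-K}(\zeta)$ requires some $\zeta_l$ to lie in the symmetric difference of $I_l$ and $-I_l$. If $\rho_l\le0$, then $I_l\subseteq\{0\}$, since $A,B>0$. If $\rho_l>0$, the symmetric difference has length at most $4|c_l|\le2(B-A)$. The densities of the $\zeta_l$ are uniformly bounded, and therefore

$$|Q^{h_\nu}_{im}-Q_{im}|\le\varepsilon_\nu\,(a_m-a_i)$$

with $\varepsilon_\nu\to0$ not depending on $a$ and $q$. For large $\nu$, (3.8) thus holds for $Q_{im}^{h_\nu}$ with $\kappa/2$, and step (e) proves the assertion for these $a$.

Now let $\min a_j<\frac12$. Theorem 2 gives $P(a,q)\ge P(a(\frac12),q)$. Integrating (3.6) and (3.8) from $t=\frac12$ to $t=1$ gives

$$P(a(\tfrac12),q)\ge P(I,q)+\delta_0,$$

with a $\delta_0>0$ depending only on $k,p,J$. It suffices to take $\nu$ so large that the bound in (4.1) is less than $\delta_0/2$. □

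**Remarks.** For a fixed confidence level, (4.1) shows that the balanced critical values stay in a compact interval $J$ for large $\nu$. In the one-way layout $\nu=\sum n_i-k$. So for given $k$, $p$ and level, the multivariate Tukey–Kramer procedure is conservative for all vectors $(n_1,\dots,n_k)$ of sample sizes with at most finitely many exceptions. The proof gives no numerical value for $\nu_0$.

## 5. A local version for general designs

**Theorem 4.** Let $k,p,q$ be as in theorem 2. There is a $\delta>0$ such that $P(V,q)>P(I,q)$ for every $V$ with

$$1<\max d_{ij}/\min d_{ij}<1+\delta .$$

Together with theorem 2 and the continuity of $P$, this shows that $P(V,q)\ge P(I,q)$ holds on an open set containing all additive $V$.

**Proof.** Along $V+tI$ the ratio $\max d_{ij}/\min d_{ij}$ decreases to $1$, and $P(V+tI,q)\to P(I,q)$. By (3.6), the derivative along this path is a combination with negative coefficients of the numbers

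$$\tilde Q=Q_{im}+Q_{mi}=E(\tilde\eta\,1_K),\qquad\tilde\eta=(\dot v_i-\dot v_m)^tz .$$

As in (3.5) we find

$$Cov(\tilde\eta,\zeta_l)=s_l:=\frac{d_{il}-d_{ml}}{2d}.$$

So $\tilde\eta=s^tC^{-1}\zeta$, where now $C=Cov(\zeta)$. The vectors $s$ vanish for all pairs $i,m$ only if all $d_{ij}$ are equal. It therefore suffices to prove $\tilde Q\ge\kappa\|s\|^2$ with some $\kappa>0$ for $V$ near $I$.

Near $I$ all $A_l,B_l$ are positive. Then $K$ is a null set unless all $\rho_l$ and all right sides of (3.3) are positive. In that case $K$ is an intersection of slabs $|\xi_f-c_f|\le r_f$ of two types:

$$\xi_f=\zeta_l,\quad c_f=\sqrt{qd}\,\theta_ls_l,\qquad\text{or}\qquad\xi_f=\zeta_l-\zeta_j,\quad c_f=\sqrt{qd}\,(s_l-s_j).$$

Replace the centres by $\tau c_f$. For $\tau=0$ the expectation of $\tilde\eta$ over the polytope vanishes by symmetry. Differentiating in $\tau$ and integrating over $[0,1]$ gives

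$$\tilde Q=s^tG(V)s,$$

where the entries of $G(V)$ are averages of normal facet integrals over $\tau$ and $W^\perp$. Write $(w_l^tW^\perp w_j)=C^{1/2}W_0C^{1/2}$ with a standard Wishart matrix $W_0$. The facet integrals are bounded, and for almost every $W_0$ they are continuous at $V=I$, because no two $\xi_f$ are proportional. Hence $G(V)\to G(I)$ as $V\to I$, and

$$s^tG(I)s=2\sqrt{2q}\ E\Big(\sum_l\theta_ls_lJ_l(\tilde\eta)+\sum_{l<j}(s_l-s_j)J_{lj}(\tilde\eta)\Big).\tag{5.1}$$

Here $J_f(\eta)$ is the density of $\xi_f$ at $r_f$ times $E\big(\eta\prod_{f'\ne f}1\{|\xi_{f'}|\le r_{f'}\}\mid\xi_f=r_f\big)$, computed at $V=I$ for fixed $W^\perp$. It is $0$ if $K$ is a null set.

The matrix $G(I)$ is invariant under permutations of the indices. So it has one eigenvalue on the constant vectors and, for $k\ge4$, one on the subspace $\sum s_l=0$. We show that both are positive.

For additive $V$ with $a_i=\min a_j<a_m$, the vector $s$ is constant with $s_l=(a_i-a_m)/(2d)$. By (3.8),

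$$\tilde Q=(1-a_i/a_m)\,Q_{im}\ge\kappa\,(a_m-a_i)^2/a_m .$$

Letting $V\to I$ shows that the first eigenvalue is positive.

At $V=I$ we have $C=I+\frac12\mathbf1\mathbf1^t$, so $\tilde\eta=s^t\zeta$ if $\sum s_l=0$. With the arithmetic mean $\bar\zeta$ of the $\zeta_l$, the trace of (5.1) on this subspace is

$$2\sqrt{2q}\ E\Big(\sum_l\theta_lJ_l(r_l-\bar\zeta)+\sum_{l<j}J_{lj}(r_{lj})\Big).$$

The second sum is non-negative. For the first one, we apply theorem 1 conditionally on $\zeta_l=r_l$, with $\eta=r_l-\zeta_j$.

Under this condition the other $\zeta_j$ are sums of independent standard normal variables and one common normal variable $\zeta_0$ with mean $r_l/3$. A condition $\xi_M=0$ makes the $\zeta_j$ equal within groups and fixes some groups at $0$ or $r_l$. The conditional mean of $\zeta_0$ is a convex combination of $r_l/3$ and the fixed values. The conditional mean of $\zeta_j$ is either this number or a fixed value. Hence all $e_M\ge0$, and $e_\varnothing=2r_l/3>0$.

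The term $M=\varnothing$ has positive weight for $W^\perp$ near $0$, since the point used in step (d) satisfies the remaining constraints strictly. So the trace is positive, and $G(I)$ is positive definite. □
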